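\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\cH}{{\cal H}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\sect}[1]{\vskip 1em\begin{center}{\bf #1}\end{center}}
\begin{document}

\title{Ordering of Levels, Ground States and the Free-Fermion Spectrum of the $SU_q(N)$ Quantum Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, for every $N\ge3$ and every lattice size, the conjectures of Alcaraz and Stroganov on the open Perk-Schultz chains at $q=\exp(i\pi(N-1)/N)$. They concern a factorizable eigenvalue of the inhomogeneous $SU_q(N-1)$ vertex model, the free-fermion levels of the $SU_q(N)$ chain, the ground states of both chains, and a ratio of sums of ground state components. The main step is an ordering theorem of Lieb-Mattis type for these non-Hermitian Hamiltonians. For the $SU_q(M)$ chain it holds on the whole arc $q=-e^{-i\gamma}$, $0\le\gamma<\pi/M$, and this arc cannot be enlarged. The results on the energies and on the ratio remain true for arbitrary positive couplings, where the Bethe ansatz is not available.
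\end{abstract}

\sect{1. Introduction}

The open Perk-Schultz chain \cite{PS} with $M$ classes of particles on $L$ sites has the $SU_q(M)$ invariant Hamiltonian
\begin{equation}\label{H}
H=-\sum_{j=1}^{L-1}J_je_j ,
\end{equation}
where
\[
e_j=\sum_{a<b}\bigl(E_j^{ab}E_{j+1}^{ba}+E_j^{ba}E_{j+1}^{ab}-qE_j^{aa}E_{j+1}^{bb}-q^{-1}E_j^{bb}E_{j+1}^{aa}\bigr)
\]
and $E^{ab}$ are the $M\times M$ matrix units. We allow any couplings $J_j>0$ and write
\[
q=-x^{-1},\qquad x=e^{i\gamma},\qquad \tau=2\cos\gamma,\qquad 0\le\gamma<\pi/2 .
\]
For $\gamma\ne0$ the matrix $H$ is symmetric but not Hermitian. By its lowest level we mean the eigenvalue with the smallest real part.

Alcaraz and Stroganov \cite{AS1,AS2} observed that for $J_j=1$ and $\gamma=\pi/N$ many levels of the $SU_q(N)$ chain are sums of free-fermion energies (see also \cite{Str}). They conjectured in which sectors these levels lie, and that the ground state energies for $M=N$ and $M=N-1$ are
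\begin{align}
E_0&=1+2(1-L+k)\cos\frac\pi N-\frac{\sin(\pi(2k+1)/2L)}{\sin(\pi/2L)},\qquad k=\lfloor L/N\rfloor,\label{E0}\\
\tilde E_0&=-2(L-1)\cos\frac\pi N .\label{E1}
\end{align}
In \cite{AS3} they traced these levels to a conjectured factorizable eigenvalue of the inhomogeneous $SU_q(N-1)$ vertex model. They proved its periodic analogue for $N=3$ and used it to study the wave functions. They also conjectured that the components $v_i$ of the state with energy (\ref{E1}) satisfy
\begin{equation}\label{RR}
R_{L+N-1}=R_{N-1}R_L,\qquad\mbox{where}\qquad R_L=\Bigl(\sum_iv_i\Bigr)^2\Big/\sum_iv_i^2 .
\end{equation}

The case $N=3$ has been studied in detail. The periodic special eigenvector is known explicitly \cite{RSZ}, and (\ref{E1}) follows from the stochastic form of the Temperley-Lieb Hamiltonian \cite{PRGN}. For general $N$ the closest work is that of Di Francesco and Zinn-Justin \cite{DZ} and of Di Francesco \cite{DF}. They constructed polynomial solutions of the periodic and boundary $q$KZ equations for face models, and obtained sum rules at $\gamma=\pi/N$ from a covector on which every $e_j$ acts as $\tau$. The existence of the special eigenvalue is implicit there, and we use the same one-dimensional representation. Their identification of the solution with a ground state rests on positivity properties of a path basis that are announced without proof, and it concerns a single representation of the Hecke algebra. It is also remarked in \cite{DZ}, without proof, that the covector is the sum of components in the spin basis. The free-fermion spectrum of the hook representations was derived in \cite{IOO}. We know of no earlier proof of (\ref{E0}), (\ref{E1}) or (\ref{RR}) for general $N$.

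The main difficulty is to show that a known level is the lowest one. For $\gamma=0$ the levels are ordered by the theorem of Lieb and Mattis \cite{LM} and its $SU(M)$ version \cite{Hak}, whose proofs use the signs of the matrix elements of $H$. For $\gamma\neq0$ these elements are complex. We apply the Perron-Frobenius theorem in the Kazhdan-Lusztig basis instead. This device was used for Temperley-Lieb ferromagnets in \cite{NSS} and for general cell modules in \cite{KM}. The additional ingredient here is that the $q$-antisymmetrizers on at most $M$ sites remain nonnegative in this basis up to $\gamma=\pi/M$. This gives the ordering theorem, from which we derive all the conjectures above.

\sect{2. The $SU_q(M)$ invariant model and the Hecke algebra}

The occupation numbers of the $M$ classes are conserved and label the sectors. We sort them into a partition $\lambda$ of $L$, and write $\nu\unrhd\lambda$ if $\nu_1+\dots+\nu_j\ge\lambda_1+\dots+\lambda_j$ for all $j$ (the dominance order). A sector is {\it balanced} if its $M$ occupation numbers differ by at most one. Every partition with at most $M$ parts dominates the balanced one. We put $[k]=\sin k\gamma/\sin\gamma$ and $[k]!=[1][2]\cdots[k]$.

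The $e_j$ represent the Hecke algebra $\cH_L$, defined by
\[
e_j^2=\tau e_j,\qquad e_je_{j+1}e_j-e_j=e_{j+1}e_je_{j+1}-e_{j+1},\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\]
We regard $A=-H$ as an element of $\cH_L$, and denote by $\chi$ the one-dimensional representation $\chi(e_j)=\tau$. We need four standard facts. In them $s_j$ is the transposition $(j,j+1)$, and $s_jw<w$ means that $s_j$ shortens the permutation $w$.

\medskip\noindent
{\bf (a)} \cite{KL1,KL2} The algebra $\cH_L$ has a basis $b_w$ labelled by permutations (the elements $C'_w$ of \cite{KL1}). If $s_jw<w$ then $e_jb_w=\tau b_w$. Otherwise $e_jb_w$ is a combination, with nonnegative integer coefficients, of elements $b_y$ with $s_jy<y$. The map $b_w\mapsto b_{w^{-1}}$ is an antiautomorphism fixing each $e_j$, so the same holds for right multiplication.

\medskip\noindent
{\bf (b)} \cite{KL1,Geck} Draw a left arrow $w\to y$ if $b_y$ occurs in some $e_jb_w$, and a right arrow if it occurs in some $b_we_j$. The {\it shape} of $w$ is its Robinson-Schensted partition, which is also the shape of $w^{-1}$. Then $y$ can be reached from $w$ along arrows if and only if the shape of $w$ dominates that of $y$.

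\medskip\noindent
{\bf (c)} \cite{KL1} The strongly connected components of the graph of left arrows are the {\it left cells}. The submatrices of left multiplication indexed by one cell form a representation of $\cH_L$. For generic $x$ it is the irreducible representation labelled by the shape $\nu$ of the cell, with $e_j=0$ for $\nu=(L)$ and $e_j=\tau$ for $\nu=(1^L)$. We denote its trace by $\tr_\nu$.

\medskip\noindent
{\bf (d)} Let $B_k$ be the basis element of the longest permutation of $k$ consecutive sites, say $1,\dots,k$. It is the unnormalized $q$-antisymmetrizer. One has $hB_k=B_kh=\chi(h)B_k$ for $h\in\cH_k$, $\chi(B_k)=[k]!$, and the usual recursion
\begin{equation}\label{rec}
B_ke_kB_k=[k-1]!\,\bigl(B_{k+1}+[k-1]B_k\bigr).
\end{equation}
If the sites are cut into consecutive blocks of sizes $\alpha=(\alpha_1,\alpha_2,\dots)$, the product $B_\alpha$ of the corresponding $B_{\alpha_i}$ is a basis element. Its shape has column lengths $\alpha_i$.

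\medskip
By quantum Schur-Weyl duality \cite{Jim}, the trace of $h\in\cH_L$ over a sector $\lambda$ is
\begin{equation}\label{kostka}
\sum_{\nu\unrhd\lambda}K_{\nu\lambda}\tr_\nu(h),
\end{equation}
where the Kostka numbers $K_{\nu\lambda}$ are positive and $K_{\lambda\lambda}=1$. This holds for generic $x$, and so for all $x$ by continuity. Hence the spectrum of $A$ in the sector is the union of its spectra on the cells $\nu\unrhd\lambda$, with multiplicities $K_{\nu\lambda}$.

On a left cell, $A$ is a nonnegative irreducible matrix. It therefore has a simple real eigenvalue $\rho_\nu$ with positive right and left eigenvectors, and its other eigenvalues have smaller real parts. The number $\rho_\nu$ depends only on the shape of the cell.

\sect{3. The ordering of the energy levels}

We first show that the antisymmetrizers preserve positivity, in spite of the subtraction needed to obtain $B_{k+1}$ from (\ref{rec}).

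\begin{lemma}\label{L1}
If $\gamma\le\pi/M$ and $k\le M$, then left and right multiplication by $B_k$ have nonnegative matrices in the basis $b_w$.
\end{lemma}

\begin{proof}
By continuity we may take $\gamma<\pi/M$, so that $[1],\dots,[M]$ are positive. By (a) it suffices to treat left multiplication. We have $B_1=1$. Assume the claim for some $k<M$.

Since $e_jB_k=\tau B_k$ for $j<k$, the product $B_kb_w$ contains only elements $b_y$ with $s_jy<y$ for all $j<k$. Since $B_{k+1}=B_{k+1}B_k/[k]!$, it is enough to apply $B_{k+1}$ to such an element, for which $B_kb_y=[k]!\,b_y$. If also $s_ky<y$, then $B_{k+1}b_y=[k+1]!\,b_y$. If $s_ky>y$, then (\ref{rec}) gives
\[
B_{k+1}b_y=[k]\,B_ke_kb_y-[k-1][k]!\,b_y .
\]
The first term is nonnegative, so only the coefficient of $b_y$ could be negative. That coefficient is zero, because $B_{k+1}b_y$ lies in the image of $e_k$ and $s_ky>y$.
\end{proof}

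The second lemma compares different cells.

\begin{lemma}\label{L2}
Let $f$ be a linear functional on $\cH_L$ with $f(Ah)=f(hA)=\rho f(h)$ for all $h$, and $f(b_w)\ge0$ for all $w$. Suppose that $f$ is positive on one basis element of shape $\mu$. Then $\rho_\mu\le\rho$, and $\rho_\nu<\rho$ for all $\nu\rhd\mu$.
\end{lemma}

\begin{proof}
Write $Ab_w=\sum_yA_{yw}b_y$. Then $\rho f(b_w)=\sum_yA_{yw}f(b_y)$, and there is a similar identity on the right. So $w\to y$ and $f(b_y)>0$ imply $f(b_w)>0$. By (b), $f$ is positive on all basis elements whose shape dominates $\mu$.

Let $C$ be a left cell of shape $\nu\unrhd\mu$ and $\psi$ its positive right eigenvector. Then
\[
(\rho-\rho_\nu)\sum_{w\in C}f(b_w)\psi_w=\sum_{w\in C,\;y\notin C}f(b_y)A_{yw}\psi_w\ge0 ,
\]
so $\rho_\nu\le\rho$. If $\nu\ne\mu$, a path from shape $\nu$ to shape $\mu$ contains an arrow $w\to y$ in which $w$ has shape $\nu$ and $y$ has a different shape dominating $\mu$. Inverting both permutations if necessary, we may assume that it is a left arrow. For the cell $C$ containing $w$ the right side is then positive.
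\end{proof}

\begin{theorem}\label{T1}
Let $\gamma\le\pi/M$ and let $\lambda$ have at most $M$ parts. If $\gamma=\pi/M$, assume that $\lambda$ is not a rectangle $(k^M)$. Then
\[
\rho_\nu<\rho_\lambda\qquad\mbox{for all }\nu\rhd\lambda .
\]
Thus the lowest level of the sector $\lambda$ is $-\rho_\lambda$. It is real and algebraically simple, and lies strictly below the levels of all sectors $\nu\rhd\lambda$.

In the excluded case put $\mu=(k+1,k^{M-2},k-1)$. Then $\rho_\mu\le\rho_\lambda$, and $\rho_\nu<\rho_\lambda$ for all other $\nu\rhd\lambda$.
\end{theorem}

\begin{proof}
Let $\lambda'$ be the list of column lengths of $\lambda$. Consider the left cell containing $B_{\lambda'}$, and call the corresponding basis vector $\Omega$. For $h\in\cH_L$ the vector $h\Omega$ is the part of $hB_{\lambda'}$ supported on the cell. Let $\psi$ and $\ell$ be the positive right and left eigenvectors of $A$ on this cell, and put
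\[
f(h)=\ell\cdot h\psi .
\]
Clearly $f(Ah)=f(hA)=\rho_\lambda f(h)$.

By (a) and Lemma \ref{L1}, applied on the right, $b_we^{tA}B_{\lambda'}$ has nonnegative coefficients for $t\ge0$. Hence $b_we^{tA}\Omega\ge0$. As $t\to\infty$ the vector $e^{t(A-\rho_\lambda)}\Omega$ tends to a positive multiple of $\psi$. Therefore $b_w\psi\ge0$ and $f(b_w)\ge0$ for all $w$.

If all $\alpha_i\le M$, then $B_\alpha$ acts on the cell by a nonnegative matrix, so $f(B_\alpha)>0$ whenever this matrix is nonzero. For $\gamma<\pi/M$ we have $B_{\lambda'}\Omega=\prod_i[\lambda'_i]!\,\Omega\ne0$, and Lemma \ref{L2} gives the result.

Now let $\gamma=\pi/M$ and $k=\lambda_M$. By (b), the basis elements whose shapes have more than $M$ rows span a two-sided ideal. It contains every $B_{M+1}$. Modulo this ideal (\ref{rec}) reads
\[
B_Me_MB_M=\kappa B_M,\qquad \kappa=[M-1]!\,[M-1]\ne0 .
\]
The element $B_{\lambda'}$ is a product of $k$ factors $B_M$ and a factor $B'$ for the shorter columns. If $\lambda\ne(k^M)$, we apply the last relation to the blocks from left to right and get
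\[
B_{\lambda'}\,e_Me_{2M}\cdots e_{kM}\,\Omega=\kappa^k\chi(B')\,\Omega\ne0 .
\]
So Lemma \ref{L2} applies as before. If $\lambda=(k^M)$, take $\alpha=(M^{k-1},M-1,1)$. In the same way
\[
B_\alpha\,e_Me_{2M}\cdots e_{(k-1)M}\,\Omega=\kappa^{k-1}[M-1]!\,\Omega\ne0 .
\]
The shape of $B_\alpha$ is $\mu$, and every $\nu\rhd(k^M)$ dominates $\mu$. Lemma \ref{L2} completes the proof.
\end{proof}

The range of $\gamma$ is sharp. We show in \S6 that $\rho_\mu=\rho_\lambda$ in the excluded case. For $L=M$ and $J_j=1$, the hook spectra \cite{IOO} give $\rho_{(1^M)}=(M-1)\tau$ and $\rho_{(2,1^{M-2})}=(M-2)\tau+2\cos(\pi/M)$, so the order is reversed for $\gamma>\pi/M$.

\sect{4. The special eigenvalue}

In this section and the next, $\gamma=\pi/N$ with $N\ge3$, and $M=N-1$. Then $[j]=[N-j]$. We write $L=Mk+s$ with $1\le s\le M$, and $\lambda=((k+1)^s,k^{M-s})$ is the balanced partition.

Let $g={\rm diag}(x^{1-M},x^{3-M},\dots,x^{M-1})$, and let $\Tr_j$ be the trace over site $j$ with the weight $g$. From the form of $e_j$,
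\[
\Tr_{j+1}1=[M]=1,\qquad \Tr_{j+1}e_j=[M-1]=\tau .
\]
The algebra $\cH_{j+1}$ is spanned by $\cH_j$ and $\cH_je_j\cH_j$. So $\Tr_{j+1}$ turns any element of $\cH_{j+1}$ into an element of $\cH_j$ with the same value of $\chi$. Iterating, we obtain a special case of the Markov trace \cite{Jones,Wenzl}:
\begin{equation}\label{markov}
\tr(g^{\otimes L}h)=\chi(h),\qquad h\in\cH_L .
\end{equation}
We also note that $\det g=1$ and, for $0\le r\le M$,
\begin{equation}\label{esym}
\sum_{|S|=r}\ \prod_{a\in S}g_a=\prod_{j=1}^r\frac{[N-j]}{[j]}=1 ,
\end{equation}
where $S$ runs over subsets of $\{1,\dots,M\}$.

The vertex model has the weights
\[
\check R_j(u)=1+\frac{\sin u}{\sin(\gamma-u)}\,e_j,\qquad \chi(\check R_j(u))=\frac{\sin(\gamma+u)}{\sin(\gamma-u)} .
\]
Its commuting $SU_q(M)$ invariant transfer matrices \cite{Skl,MN,dVG}, with inhomogeneities $u_1,\dots,u_L$ and the auxiliary space placed at site $L+1$, are
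\[
t(u)=\Tr_{L+1}\bigl[\check R_L(u-u_L)\cdots\check R_1(u-u_1)\,\check R_1(u+u_1)\cdots\check R_L(u+u_L)\bigr].
\]
The function $F$ of \cite{AS3} is
\[
F(u,u')=\frac{\sin(\gamma+u-u')\sin(\gamma+u+u')}{\sin(\gamma-u+u')\sin(\gamma-u-u')} .
\]
The auxiliary matrix of the nested Bethe ansatz is normalized so that it reduces to a bare product of $\check R$-matrices when $u$ equals an inhomogeneity. It is ${\cal T}(u)=t(u)/F(u,u)$, since $\Tr_{L+1}\check R_L(2u)=F(u,u)$ gives
\begin{equation}\label{bare}
{\cal T}(u_L)=\check R_{L-1}(u_L-u_{L-1})\cdots\check R_1(u_L-u_1)\,\check R_1(u_L+u_1)\cdots\check R_{L-1}(u_L+u_{L-1}).
\end{equation}

\begin{theorem}\label{T2}
Let $M=N-1$ and $\gamma=\pi/N$.

(i) The lowest level of $H$ is $-2\cos(\pi/N)\sum_jJ_j$. It is simple in each balanced sector and occurs in no other sector.

(ii) In each balanced sector ${\cal T}(u)$ has the eigenvalue
\begin{equation}\label{spec}
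\Lambda(u)=F(u,u)^{-1}\prod_{j=1}^LF(u,u_j).
\end{equation}
For generic $u,u_1,\dots,u_L$ it is simple there and occurs in no other sector.
\end{theorem}

Part (i) contains (\ref{E1}). Part (ii) contains the main conjecture of \cite{AS3}, with the occupation numbers $k$ and $k+1$ assigned so that they add up to the width of the lattice.

\begin{proof}
Let $\Pi$ be the spectral projector of $A$ for the eigenvalue $\rho_\lambda$. It is a polynomial in $A$. By Theorem \ref{T1} it has rank one in each balanced sector and vanishes in the others. So (\ref{markov}) and (\ref{esym}) give $\chi(\Pi)=1$. This forces $\rho_\lambda=\chi(A)=\tau\sum_jJ_j$ and proves (i).

Let $\langle\,,\rangle$ be the standard bilinear form, without complex conjugation, and let $v$ be the ground state in a balanced sector. Since $H$ is symmetric and the level is simple, $\langle v,v\rangle\ne0$ and $\Pi=vv^T/\langle v,v\rangle$ in this sector. By (\ref{kostka}) the trace of $h\Pi$ is the same in all balanced sectors. Applying (\ref{markov}) and (\ref{esym}) to $h\Pi$ we get
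\begin{equation}\label{expect}
\langle v,hv\rangle=\chi(h)\langle v,v\rangle,\qquad h\in\cH_L .
\end{equation}
Put $W=\cH_Lv$. By (\ref{expect}), $\langle v,\cdot\rangle$ is a nonzero functional on $W$ that transforms by $\chi$. So every $h\in\cH_L$ has the eigenvalue $\chi(h)$ on $W$. Now $t(u)$ is an element of $\cH_L$ with $\chi(t(u))=\prod_jF(u,u_j)$, which proves (\ref{spec}).

When all $u_j=0$,
\[
t(u)-\chi(t(u))=\frac{2u}{\sin\gamma}\sum_{j=1}^{L-1}(e_j-\tau)+O(u^2).
\]
By (i) the last assertion of (ii) holds for these inhomogeneities and small $u\ne0$. It therefore holds generically.
\end{proof}

\sect{5. The special wave function}

Let $\sigma(w)$ be the sum of the components of a vector $w$. We keep the notation $v$ and $W=\cH_Lv$ of \S4.

\begin{theorem}\label{T3}
Define $s_j\in\{1,\dots,N-1\}$ by $s_j\equiv j \pmod{N-1}$. For all $w\in W$ and $h\in\cH_L$,
\begin{equation}\label{ratio}
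\sigma(w)^2=R_L\langle w,w\rangle,\qquad R_L=\prod_{j=1}^L\frac{\tan(\pi s_j/2N)}{\tan(\pi/2N)},
\end{equation}
and $\sigma(hw)=\chi(h)\sigma(w)$. In particular $\sigma(v)\neq0$, and (\ref{RR}) holds for all couplings $J_j>0$.
\end{theorem}

\begin{proof}
We shall remove one site at a time, using the quantum group.

{\it Step 1: the generators.} For $1\le a<M$ let $h_a$ be the number of particles of class $a$ minus the number of class $a+1$. Let $h_a^{<j}$ and $h_a^{>j}$ be the same differences to the left and to the right of site $j$. The generators
\[
X_a^+=\sum_j(-x)^{h_a^{<j}}E_j^{a,a+1},\qquad X_a^-=\sum_j(-x)^{-h_a^{>j}}E_j^{a+1,a}
\]
commute with $\cH_L$. On a vector $w$ with $h_a=d$ they satisfy
\begin{gather}
(X_a^+)^Tw=(-x)^{d-1}X_a^-w,\label{transp}\\
\sigma(X_a^+w)-(-x)^d\sigma(X_a^-w)+\frac{x}{1+x}\bigl((-x)^d-1\bigr)\sigma(w)=0 .\label{sig}
\end{gather}
The first identity is read off the matrix elements. For the second, take a basis vector and write $(-x)^d-1$ as the sum over $j$ of the increments of $(-x)^{h_a^{<j}}$. (It says that $\sigma$ is annihilated by a twisted primitive element in the sense of \cite{Koo}.)

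{\it Step 2: multiplets.} The balanced sectors are labelled by the sets $S$ of those $s$ classes that have $k+1$ particles. Let $X_a^+S$ be the set $S$ with $a+1$ replaced by $a$, and $X_a^-S$ the set $S$ with $a$ replaced by $a+1$. If the replacement does not produce a new set of the same size, a vector with that label is understood to be zero. We call a family of vectors $v_S$ in the balanced sectors a {\it multiplet} if
\[
X_a^\pm v_S=v_{X_a^\pm S}\qquad\mbox{for all $a$ and $S$}.
\]

The ground states form a multiplet. Indeed, by Theorem \ref{T2} the generators annihilate a ground state whenever they lead out of the balanced sectors. If $a\in S$ and $a+1\notin S$, the commutation relations then give $X_a^+X_a^-v_S=v_S$. So we can define all $v_S$ by lowering $v_{\{1,\dots,s\}}$. The result does not depend on the path, because two paths differ only by exchanges of commuting generators $X_a^-,X_b^-$ with $|a-b|>1$.

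If $(v_S)$ is a multiplet, so is $(hv_S)$. It therefore suffices to prove (\ref{ratio}) for the members of an arbitrary multiplet. By (\ref{transp}) and (\ref{sig}) with $d=1$, neither $\sigma(v_S)$ nor $\langle v_S,v_S\rangle$ depends on $S$. We use induction on $L$, the case $L=1$ being trivial.

{\it Step 3: removing a site.} Separate the last site, $v_S=\sum_bv_{S,b}\otimes|b\rangle$. Let $h_a(S)$ be the value of $h_a$ in the sector $S$, and put $h_a(b)=\delta_{ab}-\delta_{a+1,b}$. The multiplet relations become
\begin{equation}\label{comp}
\begin{aligned}
X_a^+v_{S,b}&=v_{X_a^+S,\,b}-\delta_{ab}(-x)^{h_a(S)+1}v_{S,a+1},\\
X_a^-v_{S,b}&=(-x)^{h_a(b)}\bigl(v_{X_a^-S,\,b}-\delta_{a+1,b}\,v_{S,a}\bigr).
\end{aligned}
\end{equation}
For $|T|=s-1$ define
\[
v'_T=\sum_{b\notin T}c(T,b)\,v_{T\cup b,\,b},\qquad c(T,b)=x^{2b-\#\{i\in T:\ i<b\}} .
\]
These vectors form a multiplet on $L-1$ sites. To check this, apply (\ref{comp}). The terms with $b\ne a,a+1$ transform correctly one by one. If $T$ contains neither $a$ nor $a+1$, the images of the two remaining terms cancel because $c(T,a+1)=x^2c(T,a)$. If $T$ contains exactly one of them, the remaining term transforms correctly because $c(X_a^+T,a+1)=x\,c(T,a)$ whenever $X_a^+T$ is defined. For $s=1$ the single vector $v'_\emptyset$ is annihilated by all generators, so it is a multiplet with $s=M$.

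From now on $S=\{1,\dots,s\}$, $T=\{1,\dots,s-1\}$ and $r=M-s$. Put
\[
\xi_b=v_{T\cup b,\,b}\quad(s\le b\le M),\qquad \zeta_b=v_{T\cup b,\,b+1}\quad(s\le b<M),\qquad v'=\sum_{j=0}^rx^{2j}\xi_{s+j}.
\]
The vector $v'$ is proportional to $v'_T$. Let $m_b=\sigma(v_{S,b})$ and $n_b=\langle v_{S,b},v_{S,b}\rangle$, with $m_{M+1}=n_{M+1}=0$.

For $a\ne s$, (\ref{comp}) gives $X_a^+v_{S,a}=xv_{S,a+1}$, $X_a^-v_{S,a}=0$ and $X_a^-v_{S,a+1}=x^{-1}v_{S,a}$. With (\ref{transp}) and (\ref{sig}) this yields
\begin{equation}\label{mn}
m_a=x\,m_{a+1},\qquad n_a=x^2n_{a+1}\qquad(1\le a<M,\ a\ne s).
\end{equation}
On $\zeta_b$ we have $h_b=2$, and
\begin{equation}\label{zeta}
X_b^+\zeta_b=0,\qquad X_b^-\zeta_b=-x^{-1}(\xi_{b+1}-\xi_b).
\end{equation}

{\it Step 4: the sums of components.} Applying (\ref{sig}) to $v_{T\cup a,\,b+1}$ for $s\le a<b$, where $d=1$, we get $\sigma(\zeta_b)=m_{b+1}=x^{s-b}m_{s+1}$. Applying it to $\zeta_b$ we get $\sigma(\xi_{b+1}-\xi_b)=(1-x)\sigma(\zeta_b)$. Hence
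\[
\sigma(\xi_{s+j})=m_s+(x^{1-j}-x)\,m_{s+1}.
\]
Since $s+r+1=N$, we have $\omega\equiv x^{r+1}=-x^{-s}$. Summing the geometric series, with the help of (\ref{mn}), we find
\begin{equation}\label{sums}
\sigma(v_S)=\frac{D}{\omega(1-x)},\qquad \sigma(v')=\frac{(1-\omega)D}{1-x^2},
\end{equation}
with the same combination $D=(1+\omega)m_s+x(x-\omega)m_{s+1}$ in both.

{\it Step 5: the sums of squares.} By (\ref{transp}) and (\ref{zeta}), $\xi_{b+1}-\xi_b=(X_b^+)^T\zeta_b$. For $b\ge s$ we have $X_b^+v'=0$ and $X_b^+\xi_s=-\delta_{bs}x^2\zeta_s$. So $\langle\xi_b,v'\rangle$ does not depend on $b$, and $\langle\xi_b,\xi_s\rangle=n_s-x^2n_{s+1}$ for $b>s$. Using $[r+1]=[s]$ and (\ref{mn}) we find
\begin{equation}\label{squares}
\langle v_S,v_S\rangle=x^{s-1}D',\qquad \langle v',v'\rangle=x^{2r}[s]\,D',
\end{equation}
with $D'=[s]n_s-x^3[r]n_{s+1}$.

{\it Step 6: conclusion.} By induction $\sigma(v')^2=R_{L-1}\langle v',v'\rangle$. Since $\omega\ne1$, equations (\ref{sums}) and (\ref{squares}) give $\sigma(v_S)^2=R_L\langle v_S,v_S\rangle$ with
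\[
\frac{R_L}{R_{L-1}}=[s]\,\frac{x^{-1}(1+x)^2}{x^s(1+x^{-s})^2}=\frac{\tan(s\gamma/2)}{\tan(\gamma/2)} .
\]
This proves (\ref{ratio}).

Finally, the $e_j$ are symmetric matrices, so (\ref{expect}) gives $\langle hv,hv\rangle=\chi(h)^2\langle v,v\rangle$. By (\ref{ratio}) the linear functionals $h\mapsto\sigma(hv)$ and $h\mapsto\chi(h)\sigma(v)$ have the same square. They take the same nonzero value at $h=1$, so they coincide.
\end{proof}

Theorem \ref{T3} applies to the inhomogeneous model as well. For generic $u_j$ let $\Psi(u_1,\dots,u_L)$ be the eigenvector for (\ref{spec}). It does not depend on $u$, since the transfer matrices commute. It is obtained from $v$ by a spectral projector of $t(u)$, on which $\chi=1$. So $\Psi\in W$, it obeys (\ref{ratio}), and we may normalize it by $\sigma(\Psi)=1$. With $\hat R_j=\check R_j/\chi(\check R_j)$ we then have
\begin{equation}\label{exch}
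\begin{gathered}
\Psi(\dots,u_{j+1},u_j,\dots)=\hat R_j(u_j-u_{j+1})\,\Psi(\dots,u_j,u_{j+1},\dots),\\
\Psi(-u_1,u_2,\dots,u_L)=\Psi(u_1,\dots,u_L)=\Psi(u_1,\dots,u_{L-1},-u_L).
\end{gathered}
\end{equation}
Indeed, by the Yang-Baxter equation $\check R_j(u_j-u_{j+1})$ intertwines the two transfer matrices concerned, and $t(u)$ is even in $u_1$. Simplicity of the eigenvalue gives the first two relations. They show that the product (\ref{bare}), with $\hat R$ in place of $\check R$, maps $\Psi(\dots,-u_L)$ to $\Psi(\dots,u_L)$. This product is invertible and fixes $\Psi(\dots,u_L)$, which gives the third.

\sect{6. The free-fermion part of the spectrum}

We now take $M=N$ and $\gamma=\pi/N$. We label the classes by $0,1,\dots,N-1$ and regard class $0$ as holes. A state with $n$ particles is a function $\Phi(y_1,\dots,y_n)$ of their positions $y_1<\dots<y_n$. Its values lie in $({\mathbb C}^{N-1})^{\otimes n}$ and record the classes of the particles from left to right. The operator $e_j$ acts as follows.
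\begin{itemize}
\item If the sites $j$ and $j+1$ are empty, it gives zero.
\item If one of them is occupied, it acts on the position of that particle by $w_jw_j^T$, where $w_j=x^{1/2}|j\rangle+x^{-1/2}|j+1\rangle$.
\item If they hold the particles $i$ and $i+1$, it acts on the value of $\Phi$ by $e_i\in\cH_n$.
\end{itemize}

Replace $e_i$ in the last rule by the number $\tau$, which is the trace of $w_jw_j^T$. Then $A$ becomes the Hamiltonian $A_{\rm free}$ of $n$ free fermions with one-particle matrix $\sum_jJ_jw_jw_j^T$. Since $w_j^Tw_j=\tau$ and $w_j^Tw_{j+1}=1$, the eigenvalues of this matrix are $\varepsilon_0=0$ and the eigenvalues $\varepsilon_1,\dots,\varepsilon_{L-1}$ of the real symmetric tridiagonal matrix with entries $\tau J_j$ and $\sqrt{J_jJ_{j+1}}$. For $J_j=1$,
\[
\varepsilon_j=2\cos\frac\pi N+2\cos\frac{\pi j}L,\qquad j=1,\dots,L-1 .
\]
For $I\subset\{0,1,\dots,L-1\}$ put $\varepsilon_I=\sum_{j\in I}\varepsilon_j$. Let $\Sigma_n$, $0\le n\le L$, be a sector with $L-n$ holes in which the other $N-1$ occupation numbers are balanced. These are the special sectors of \cite{AS2}.

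\begin{theorem}\label{T4}
Let $M=N\ge3$ and $\gamma=\pi/N$.

(i) All the numbers $-\varepsilon_I$ with $|I|=n$ are levels of $\Sigma_n$, with at least their free-fermion multiplicities.

(ii) The smallest of them is the lowest level of $\Sigma_n$.

(iii) The lowest level of the whole chain is $-\sum_{\varepsilon_j>0}\varepsilon_j$. Let $L=Nk+r$ with $0\le r<N$. The algebraic multiplicity of this level is $\binom Nr$ if $r\ne0$, and $N^2$ if $r=0$.

(iv) For each $n$-particle eigenfunction $\phi$ of $A_{\rm free}$ there is a generalized eigenvector $\Phi$ of $A$ in $\Sigma_n$, with the same eigenvalue, such that at all positions $y=(y_1,\dots,y_n)$
\begin{equation}\label{slater}
\sigma(\Phi(y))=\phi(y),\qquad \langle\Phi(y),\Phi(y)\rangle=\phi(y)^2/R_n .
\end{equation}
If $\Sigma_n$ is not the sector $(k^N)$, its ground state satisfies (\ref{slater}) with $\phi$ the free-fermion ground state.
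\end{theorem}

\begin{proof}
Let $W$ be the space of \S4 for $n$ sites. By the three rules above, the functions with values in $W$ form an invariant subspace of $\Sigma_n$. By Theorem \ref{T3} the map $\Phi\mapsto\sigma\circ\Phi$ sends this subspace onto the $n$-fermion space and intertwines $A$ with $A_{\rm free}$. This proves (i). Together with (\ref{ratio}) it also proves the first assertion of (iv).

For (ii) we use a trace identity. A polynomial $P(A)$ acts on the $n$-particle states as a matrix indexed by positions, with entries in $\cH_n$. Applying $\chi$ to the entries gives $P(A_{\rm free})$. Take the trace over the whole chain with the weight $z$ for a hole and $g_a$ for a particle of class $a$, and apply (\ref{markov}) to the diagonal entries. By (\ref{kostka}) we obtain
\begin{equation}\label{char}
\sum_\nu s_\nu(z,g_1,\dots,g_{N-1})\,\tr_\nu P(A)=\sum_Iz^{L-|I|}P(\varepsilon_I),
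\end{equation}
where $s_\nu$ is the Schur function and $\nu$ has at most $N$ parts.

Let $\lambda$ be the partition of $\Sigma_n$. By Theorem \ref{T1} the lowest level of this sector is $-\rho_\lambda$. In view of (i), we need only show that $\rho_\lambda=\varepsilon_I$ for some $I$ with $|I|=n$. Choose $P(A)$ to be the spectral projector for $\rho_\lambda$.

Every sector with $L-n$ holes dominates $\lambda$, so $z^{L-n}$ occurs in $s_\nu$ only if $\nu\unrhd\lambda$. Its coefficient in $s_\lambda$ is $1$ by (\ref{esym}). If $\lambda\ne(k^N)$, Theorem \ref{T1} gives $\tr_\nu P(A)=0$ for $\nu\rhd\lambda$. The coefficient of $z^{L-n}$ in (\ref{char}) is then $1$, so the required $I$ exists.

If $\lambda=(k^N)$, the only other possible contribution comes from $\mu=(k+1,k^{N-2},k-1)$. By (\ref{esym}), the elementary symmetric functions of $z,g_1,\dots,g_{N-1}$ of degrees $1$, $N-1$ and $N$ are $1+z$, $1+z$ and $z$. Hence $s_\lambda=z^k$ and $s_\mu=z^{k-1}\bigl((1+z)^2-z\bigr)$. The right side of (\ref{char}) vanishes at $z=-1$, because $\varepsilon_0=0$. So $\mu$ must contribute, that is, $\rho_\mu=\rho_\lambda$. Both sides then equal $z^{k-1}(1+z)^2$, whose coefficient of $z^k$ is nonzero. This proves (ii).

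The balanced sector of the chain has the partition of one of the $\Sigma_n$, and its spectrum contains that of every sector. By (i) and (ii) its lowest level is the smallest of all the $-\varepsilon_I$. By Theorem \ref{T1} this level comes only from the balanced partition if $r\ne0$, and only from $(k^N)$ and $\mu$ if $r=0$. The corresponding $SU(N)$ representations have dimensions $\binom Nr$, $1$ and $N^2-1$. This proves (iii). The last assertion of (iv) follows from (ii) and the simplicity of the lowest level.
\end{proof}

For $J_j=1$, part (iii) is (\ref{E0}). Parts (i) and (ii), with the inclusions of spectra given by (\ref{kostka}), prove conjectures 1 and 2 of \cite{AS2}. Their conjecture $1'$ also states that the sectors $(k^N)$ and $\mu$ have the same set of levels. To see this, put $z=-1$ in (\ref{char}) and let $P(A)$ be any spectral projector. Since $s_{(k^N)}\ne0$ there, each eigenvalue on the cell $(k^N)$ also occurs on another cell, and hence in the sector $\mu$.

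For uniform couplings we can also write the wave functions in terms of the special eigenvector, as was done in \cite{AS3} for the periodic $SU(3)$ chain. Introduce wave numbers by
\[
z_i=e^{ik_i}=\frac{\sin(\gamma/2+u_i)}{\sin(\gamma/2-u_i)} .
\]
The vector $\Psi$ of \S5, for $n$ sites, is a rational function of the $z_i$, and $u_i\to-u_i$ corresponds to $k_i\to-k_i$.

\begin{proposition}
Let $J_j=1$, and let $k_1,\dots,k_n$ be distinct numbers of the form $\pi j/L$ with $1\le j\le L-1$. Suppose that $\Psi$ is regular at all the points in the sum
\[
\Phi(y)=\sum_{P}\sum_{\epsilon_i=\pm1}{\rm sgn}(P)\prod_{m=1}^n\epsilon_m\bigl(1+x^{-1}z_{P_m}^{-\epsilon_m}\bigr)z_{P_m}^{\epsilon_my_m}\;\Psi(\epsilon_1u_{P_1},\dots,\epsilon_nu_{P_n}),
\]
where $P$ runs over the permutations of $1,\dots,n$. Then $\Phi$ is a nonzero eigenvector of $H$ in $\Sigma_n$, with energy $-\sum_m(\tau+2\cos k_m)$.
\end{proposition}

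\begin{proof}
The formula solves the free equation for all integer $y_m$. It solves the eigenvalue equation provided that
\begin{gather*}
\Phi(0,\dots)+x^{-1}\Phi(1,\dots)=0,\qquad \Phi(\dots,L+1)+x\,\Phi(\dots,L)=0,\\
\Phi(\dots,y,y,\dots)+\Phi(\dots,y+1,y+1,\dots)+(\tau-e_i)\Phi(\dots,y,y+1,\dots)=0,
\end{gather*}
where the last condition involves the particles $i$ and $i+1$.

In the first two conditions a plane wave acquires the factor $(1+x^{-1}z^{-1})(1+x^{-1}z)$ or $z^L(z+\tau+z^{-1})$. Both factors are invariant under $z\to1/z$, since $z^{2L}=1$. So the terms cancel in pairs by the second line of (\ref{exch}).

The third condition holds if $\bigl(1+z_iz_{i+1}+(\tau-e_i)z_{i+1}\bigr)\Psi$ is symmetric in $u_i$ and $u_{i+1}$. We use the first line of (\ref{exch}) on the two eigenspaces of $e_i$. Where $e_i=\tau$ the claim is immediate, since $\hat R_i=1$. Where $e_i=0$ it follows from
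\[
1+z_iz_{i+1}+\tau z_{i+1}=\frac{\sin\gamma\,\sin(\gamma-u_i+u_{i+1})}{\sin(\gamma/2-u_i)\sin(\gamma/2-u_{i+1})} .
\]

Finally, $\sigma(\Phi(y))$ is $(2i)^n$ times the Slater determinant of the functions $\sin k_my+x^{-1}\sin k_m(y-1)$. These are nonzero one-particle eigenfunctions with distinct energies, so $\Phi\ne0$.
\end{proof}

\sect{7. Summary and Conclusions}

In \S3 we showed that the lowest levels of the sectors of the $SU_q(M)$ chain are real, simple and ordered by dominance for $0\le\gamma<\pi/M$. The point $\gamma=\pi/N$ found by Alcaraz and Stroganov lies inside this range for the $SU_q(N-1)$ chain, and is its end point for the $SU_q(N)$ chain.

In \S4 the ordering theorem and the Markov trace gave the ground state energy of the $SU_q(N-1)$ chain, together with the factorizable eigenvalue of the inhomogeneous vertex model and its generic uniqueness. In \S5 we obtained the ratio $R_L$ in closed form. Since $\prod_{s=1}^{N-1}\tan(\pi s/2N)=1$, the recursion (\ref{RR}) takes the form
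\[
R_{L+N-1}=\cot^{N-1}\Bigl(\frac{\pi}{2N}\Bigr)\,R_L .
\]
For $N=3,4,5,6$ the factor is $3$, $(1+\sqrt2)^3$, $(5+2\sqrt5)^2$ and $(2+\sqrt3)^5$. These are the values reported in \cite{AS3}.

In \S6 we located the free-fermion levels of the $SU_q(N)$ chain and showed that they include the lowest level of every special sector. Summing the corresponding wave functions over the classes of the particles gives Slater determinants. None of the results on the Hamiltonian, apart from the final Proposition, requires equal couplings.

Three questions remain open here. We have not shown that the regularity assumption of the Proposition always holds; the four theorems do not depend on it. We have not shown that the excited levels are all real, which is known for $M=2$ and uniform couplings \cite{MRRS}. Finally, our ordering theorem does not cover periodic boundaries.

\end{document}
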